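\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A sharp BKS theorem for exclusion sensitivity]{A sharp Benjamini--Kalai--Schramm theorem for exclusion sensitivity on arbitrary graphs}
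\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In~\cite{bgs}, Boolean functions whose sum of squared influences tends to zero were shown to be exclusion sensitive on complete graphs. We determine, for every sequence of weighted graphs, exactly how small this sum has to be in order to force exclusion sensitivity. The answer is given by a variational problem for a single random walk, and whenever our condition fails, it fails because of a monotone function which is exclusion stable. We also bound the covariance of any Boolean function in terms of its influences, its Fourier spectrum and the Laplacian eigenvalues of the graph. Finally, we show that noise sensitivity implies exclusion sensitivity for all monotone functions if and only if the graphs have a bounded number of small eigenvalues.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

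\section{Introduction}

A sequence of Boolean functions is \emph{noise sensitive} if resampling a small fixed proportion of the bits asymptotically decorrelates the output. The basic criterion for this property is the theorem of Benjamini, Kalai and Schramm~\cite{bks}, according to which it suffices that the sum of the squared influences tends to zero. For monotone functions this is also necessary, and a quantitative version was given by Keller and Kindler~\cite{kk}. In~\cite{bgs}, Broman, Garban and Steif replaced resampling by a symmetric exclusion process, which only moves the bits along the edges of a graph, and proved that the criterion remains valid when the graph is complete. The subject of this paper is what becomes of the criterion on all other graphs.

We first describe the process. A \emph{weighted graph} $G$ is a finite set $V=V(G)$ together with rates $\alpha_{xy}=\alpha_{yx}\ge 0$ for distinct $x,y\in V$. Let $X_0$ be uniform on $\Omega=\{-1,1\}^V$, and let each pair $\{x,y\}$ exchange its two values at the times of an independent Poisson process of rate $\alpha_{xy}$. The resulting stationary process $(X_t)_{t\ge0}$ is the \emph{symmetric exclusion process} on $G$. We make no assumption on the rates, so a change of time scale is just a change of $G$. A \emph{Boolean function} is a map $f\colon\Omega\to\{0,1\}$, and a sequence of such functions is \emph{nondegenerate} if $\liminf_n\Var f_n>0$. The following notions are those of~\cite{bgs}.

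\begin{definition}
Let $X^{(n)}$ be the symmetric exclusion process on $G_n$. A sequence of Boolean functions $f_n$ on $\{-1,1\}^{V(G_n)}$ is \emph{exclusion sensitive} (XS) with respect to $(G_n)_{n\geq1}$ if
\[
\lim_{n\to\infty}\Cov\bigl(f_n(X^{(n)}_0),f_n(X^{(n)}_1)\bigr)=0,
\]
and \emph{exclusion stable} (XStable) with respect to $(G_n)_{n\geq1}$ if
\[
\lim_{t\to0}\limsup_{n\to\infty}P\bigl(f_n(X^{(n)}_0)\ne f_n(X^{(n)}_t)\bigr)=0.
\]
\end{definition}

The \emph{influence} $I_x(f)$ is the probability that flipping the bit at $x$ changes the value of $f$. We write
\[
H(f)=\sum_{x\in V}I_x(f)^2 .
\]
By~\cite[Theorem~1.14]{bgs}, if $H(f_n)\to0$, then $(f_n)_{n\geq1}$ is XS with respect to the complete graphs with rates $1/|V(G_n)|$. Related results for the same dynamics can be found in~\cite{bouyrie,schreier}. However, Forsstr\"om~\cite{mono} showed that the complete graph is the most sensitive of all graphs with comparable rates, and for other graphs the conclusion can fail badly.

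\begin{example}\label{example: cycle}
Take a cycle on $N=qb$ vertices with rate $1/2$ on each edge, and cut it into $q$ arcs of odd length $b$. Let $f$ be the tribes function of~\cite{bl}, applied to the majorities of the $q$ arcs. Each influence is at most of order $(\log q)/(q\sqrt b)$, so $H(f)=O(\log^2q/q)$. Only the $q$ edges between arcs can change the value of $f$, and hence the expected number of changes before time $t$ is $O(t\log q/\sqrt b)$. With $b\asymp\log^2q$ we obtain a nondegenerate XStable sequence for which $H(f)=O(\log^4N/N)$.
\end{example}

This leads to two questions.
\begin{enumerate}
\item Given $(G_n)_{n\ge1}$, how small must $H(f_n)$ be to guarantee exclusion sensitivity?
\item For which $(G_n)_{n\ge1}$ is every noise sensitive sequence of monotone functions XS?
\end{enumerate}
We answer both in terms of a single random walk on $G$. Let $L$ be the Laplacian, given by $Lu(x)=\sum_y\alpha_{xy}(u(x)-u(y))$, let $0=\lambda_1(G)\le\lambda_2(G)\le\dots$ be its eigenvalues, and let
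\[
D(u)=\langle u,Lu\rangle=\sum_{\{x,y\}}\alpha_{xy}\bigl(u(x)-u(y)\bigr)^2 .
\]
On $\R^V$ we use the standard inner product, the Euclidean norm $|\cdot|$, and the norms $|\cdot|_1$ and $|\cdot|_\infty$.

\begin{definition}
For $0<W\le1$, set $\ell=\ell(W)=\log(e/W)$ and
\[
\Gamma_G(W)=\inf_U\Bigl(\bE\,D(U)+\bE\,|U|_\infty^2+\frac{|\bE\,U|^2}{W}\Bigr),
\]
where $U$ ranges over all random vectors in $[0,\infty)^V$ with $|U|^2=\ell$ almost surely.
\end{definition}

One can think of $U$ as the weights of a randomly chosen tribe. The first term asks that the tribe loses little weight through its boundary, the second that no member dominates it, and the third that two independent tribes hardly overlap. Our main result says that such tribes are the only obstruction. Here and below, $c$ and $C$ denote positive universal constants whose values may change.

\begin{theorem}\label{theorem: main}
Let $(G_n)_{n\ge1}$ be any sequence of weighted graphs, and let $W_n\in(0,1]$ tend to zero.
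\begin{enumerate}
\item[(i)] If $\Gamma_{G_n}(W_n)\to\infty$, then every sequence of Boolean functions with $H(f_n)\le W_n$ is XS. In fact, for all $G$, all $0<W\le1$ and all Boolean $f$ with $H(f)\le W$,
\begin{equation}\label{eq: main}
\Cov\bigl(f(X_0),f(X_1)\bigr)\le C\,W^c+C\,\Gamma_G(W)^{-1/2}.
\end{equation}
\item[(ii)] If $\Gamma_{G_n}(W_n)$ is bounded, then there is a nondegenerate sequence of monotone Boolean functions with $H(f_n)\le W_n$ which is XStable.
\end{enumerate}
In particular, the condition $H(f_n)\le W_n$ implies exclusion sensitivity with respect to $(G_n)_{n\ge1}$ if and only if $\Gamma_{G_n}(W_n)\to\infty$.
\end{theorem}

On vertex-transitive graphs the criterion reduces to a Dirichlet eigenvalue (Corollary~\ref{corollary: transitive}). For instance, suppose that there are $N$ vertices and that $W$ is at least of order $\log^2N/N$, the smallest possible order of $H$ for nondegenerate functions~\cite{kkl}. On the $d$-dimensional torus with unit rates, all functions with $H(f)\le W$ have decorrelated at time $t$ precisely when
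\[
t\gg\frac1\ell\Bigl(\frac{NW}{\ell}\Bigr)^{2/d}.
\]
On the hypercube with total rate one at each vertex, the bound $H(f)\le W$ implies exclusion sensitivity precisely when $\log(1/W)\gg\sqrt{\log N}$.

Theorem~\ref{theorem: main} is sharp for the class of all functions with a given bound on $H$. A particular function can of course decorrelate faster, and our second result detects this when its Fourier spectrum lies high. Write $f=\sum_{S\subseteq V}\hat f(S)\chi_S$, where $\chi_S(\omega)=\prod_{x\in S}\omega_x$, and let
\[
w_m(f)=\sum_{0<|S|\le m}\hat f(S)^2 .
\]
By~\cite{bks}, $(f_n)_{n\geq1}$ is noise sensitive if and only if $w_m(f_n)\to0$ for every $m$.

\begin{theorem}\label{theorem: eigenvalues}
For every weighted graph $G$, every Boolean function $f$, all real $m,t>0$ and every integer $1\le j<|V|$,
\begin{equation}\label{eq: eigenvalues}
\Cov\bigl(f(X_0),f(X_t)\bigr)\le e^{-\lambda_{j+1}mt/9}+w_m(f)+3\sqrt{\frac{jH(f)}{m}} .
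\end{equation}
Consequently, if $H(f)\le W$ with $0<W\le 1$, then
\begin{equation}\label{eq: eigenvalues 2}
\Cov\bigl(f(X_0),f(X_t)\bigr)\le C\,W^{c\min\{1,\lambda_{j+1}t\}}+C\sqrt{\frac{jW}{\log(e/W)}} .
\end{equation}
\end{theorem}

Thus the slowest $o(\ell/W)$ modes of the graph can simply be discarded. Our third result answers the second question.

\begin{theorem}\label{theorem: equivalence}
Let $(G_n)_{n\ge1}$ be weighted graphs with $|V(G_n)|\to\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every sequence of Boolean functions with $H(f_n)\to0$ is XS.
\item[(b)] Every noise sensitive sequence of monotone Boolean functions is XS.
\item[(c)] There is an integer $j$ such that $\liminf_n\lambda_j(G_n)>0$.
\end{enumerate}
\end{theorem}

In the setting of~\cite{bgs}, all edges have a common rate which is at most the inverse of the maximal degree. Exclusion sensitivity then always implies noise sensitivity~\cite[Theorem~1.12]{bgs}, so (c) describes exactly the graphs on which the two notions agree for monotone functions.

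To our knowledge, earlier results beyond the complete graph are of two kinds. For critical planar percolation, medium and long range dynamics were treated in~\cite{bgs,gv}, using the geometry of the spectral sample. On the other hand, the Dirichlet form can be compared with that of the complete graph~\cite{ak,hks}. Such a comparison costs at least a factor $1/\lambda_2$, and on the torus it therefore misses the correct time scale by the factor $(\ell/W)^{2/d}$. We do, however, use one lemma from~\cite{hks}, which rests on the octopus inequality of~\cite{clr}.

In Section~\ref{section: spectral} we collect the facts about the two kinds of noise that we need. In Section~\ref{section: gradients} we show that the gradient of a function which is stable under exclusion must survive the heat flow on $G$. Theorems~\ref{theorem: eigenvalues} and~\ref{theorem: main} are proved in Sections~\ref{section: eigenvalues} and~\ref{section: main}. In the last section we estimate $\Gamma_G$, prove Theorem~\ref{theorem: equivalence} and treat the examples.

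\section{Spectral descriptions of the two kinds of noise}\label{section: spectral}

We write $\E$ and $P$ for expectation and probability with respect to a uniform $\omega\in\Omega$ or the process $X$, and reserve $\bE$ for other randomness. Let $\omega^{xy}$ be $\omega$ with the values at $x$ and $y$ exchanged. The semigroup $P_t$ of the exclusion process is self-adjoint, with Dirichlet form
\[
\cE(g)=\sum_{\{x,y\}}\alpha_{xy}\,\cE_{xy}(g),\qquad
\cE_{xy}(g)=\tfrac12\,\E\bigl[(g(\omega^{xy})-g(\omega))^2\bigr].
\]
For $g\colon\Omega\to\R$, there is a measure $\nu$ on $[0,\infty)$ of total mass $\Var g$ such that
\[
\rho_g(t)\coloneqq\Cov\bigl(g(X_0),g(X_t)\bigr)=\Var(P_{t/2}g)=\int e^{-t\theta}\,d\nu(\theta).
\]
From this representation we read off that
\begin{equation}\label{eq: derivative}
-\rho_g'(t)=\cE(P_{t/2}g)\le\frac{\Var g}{et}
\end{equation}
and that
\begin{equation}\label{eq: increments}
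\E\bigl[(g(X_0)-g(X_t))^2\bigr]=2\bigl(\rho_g(0)-\rho_g(t)\bigr)\le2t\,\cE(g),
\end{equation}
where the left hand side is nondecreasing in $t$. Moreover, by Jensen's inequality, $\rho_g(1)/\rho_g(0)\ge(\rho_g(t)/\rho_g(0))^{1/t}$ for nonconstant $g$ and $0<t\le1$. Hence a nondegenerate XStable sequence is not XS.

Next, let $\partial_xg(\omega)$ be half of the increase of $g$ when $\omega_x$ is changed from $-1$ to $1$, and let $\nabla g=(\partial_xg)_{x\in V}$. Note that $\partial_xg$ does not depend on $\omega_x$. We extend the definition of influences to real valued functions by
\[
I_x(g)=2\,\E|\partial_xg|,\qquad I(g)=(I_x(g))_{x\in V},\qquad H(g)=|I(g)|^2 .
\]
Independent resampling corresponds to the Markov semigroup $T_s$ given by $T_s\chi_S=e^{-s|S|}\chi_S$. The next lemma is standard.

\begin{lemma}\label{lemma: basic}
Let $g\colon\Omega\to[0,1]$ and $s,t,m>0$. Then
\begin{enumerate}
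\item[(a)] $H(P_tg)\le H(g)$ and $w_m(P_tg)\le w_m(g)$,
\item[(b)] $\cE(T_sg)\le\cE(g)$, and $I_x(T_sg)\le I_x(g)$ for all $x\in V$,
\item[(c)] $|\nabla T_sg(\omega)|^2\le1/(8s)$ for all $\omega\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $P_tg$ is an average of functions obtained from $g$ by permuting the coordinates. As $\sqrt H$ and $\sqrt{w_m}$ are seminorms which are invariant under such permutations, (a) follows. For (b), note that $T_s$ is a contraction in $L^1$ and $L^2$ which commutes with permutations, and that $\partial_xT_sg=e^{-s}T_s\partial_xg$.

For (c), fix $\omega$. Then $T_sg(\omega)$ is the mean of $g(\zeta)$, where the $\zeta_x$ are independent signs with means $e^{-s}\omega_x$, and
\[
\partial_xT_sg(\omega)=\frac{e^{-s}}{1-e^{-2s}}\Cov\bigl(g(\zeta),\zeta_x\bigr).
\]
Since $\Var\zeta_x=1-e^{-2s}$ and $\Var g(\zeta)\le1/4$, Bessel's inequality gives $|\nabla T_sg(\omega)|^2\le1/(4(e^{2s}-1))\le 1/(8s)$.
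\end{proof}

We will use two known results on Boolean functions. The first is the theorem of Keller and Kindler~\cite{kk}, which at noise level $1/2$ states that $\sum_{S\ne\emptyset}2^{-|S|}\hat f(S)^2\le CH(f)^c$ whenever $H(f)\le 1$. It follows that there is a universal $\kappa\in(0,1)$ such that
\begin{equation}\label{eq: kk}
w_{\kappa\ell(W)}(f)\le CW^c\qquad\text{whenever } H(f)\le W\le1 .
\end{equation}
The second is the level one inequality (see~\cite{talagrand} or~\cite[Section~5.4]{odonnell}): a Boolean function with mean $\mu\le1/2$ satisfies $w_1(f)\le C\mu^2\log(1/\mu)$. For monotone $f$ we have $I_x(f)=2\hat f(\{x\})$, and so
\begin{equation}\label{eq: level one}
H(f)=4w_1(f)\le C\mu^2\log(1/\mu).
\end{equation}

\section{Gradients and symmetric exclusion processes}\label{section: gradients}

One would like to bound $\E\,D(\nabla g)$ by $\cE(g)$. This is impossible: the function $g=\omega_x\omega_y$ is unaffected by the edge $\{x,y\}$, although $\partial_xg\ne\partial_yg$. The following substitute is the key to our upper bounds. It says that if $\cE(g)$ is small, then the vector of \emph{absolute values} of the derivatives retains a fixed proportion of its norm under the heat flow on $G$.

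\begin{proposition}\label{proposition: key}
Let $g\colon\Omega\to\R$, and let $a=a(\omega)\in\R^V$ be given by $a(x)=|\partial_xg|$. Then for every $\tau>0$,
\[
\E|a|^2\le\tau\,\cE(g)+2\,\E\bigl|e^{-\tau L/2}a\bigr|^2 .
\]
\end{proposition}

For a symmetric stochastic matrix $R$ on $V$, write $\cE_R=\sum_{\{x,y\}}R_{xy}\,\cE_{xy}$. The next lemma is due to Hermon, Kozma and Salez~\cite[Section~2.3]{hks}, who built on~\cite{ak}. We recall their short proof.

\begin{lemma}\label{lemma: hks}
For all $\tau>0$ and all $g\colon\Omega\to\R$, we have $\cE_{e^{-\tau L}}(g)\le\tau\,\cE(g)$.
\end{lemma}

\begin{proof}
The octopus inequality~\cite[Theorem~2.3]{clr} states that for $z\in V$ and weights $p_x\ge0$,
\[
\sum_{\{x,y\}\subseteq V\setminus\{z\}}p_xp_y\,\cE_{xy}\le\Bigl(\sum_{x\ne z}p_x\Bigr)\sum_{x\ne z}p_x\,\cE_{zx}.
\]
(It is stated for functions of permutations, and thus applies on each set of configurations with a given number of ones.) Take $p_x=R_{zx}$, add $R_{zz}\sum_{x\ne z}R_{zx}\cE_{zx}$ to both sides, and sum over $z$. This gives $\cE_{R^2}\le2\cE_R$. Iterating, we get $\cE_{e^{-\tau L}}\le2^k\cE_{e^{-\tau L/2^k}}$, and the right hand side tends to $\tau\cE$ as $k\to\infty$.
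\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: key}]
Fix $x\ne y$ and write $g=g_0+g_1\omega_x+g_2\omega_y+g_3\omega_x\omega_y$, where the $g_i$ depend on neither $\omega_x$ nor $\omega_y$. Then $\cE_{xy}(g)=\E(g_1-g_2)^2$. On the event $\{\omega_x=\omega_y\}$ we have $\partial_xg-\partial_yg=g_1-g_2$, and therefore
\[
\cE_{xy}(g)=2\,\E\bigl[\1_{\{\omega_x=\omega_y\}}(\partial_xg-\partial_yg)^2\bigr].
\]
Since $a(x)$ does not depend on $\omega_x$, we have $2\,\E[\1_{\{\omega_x=\omega_y\}}a(x)^2]=\E\,a(x)^2$, and similarly for $y$. Expanding the square, we obtain
\[
\cE_{xy}(g)\ge\E\bigl[a(x)^2+a(y)^2-4a(x)a(y)\bigr].
\]
With $\cE_{xx}=0$, this holds for $x=y$ as well. Multiplying by $\frac12e^{-\tau L}(x,y)$ and summing over all $x$ and $y$ gives
\[
\cE_{e^{-\tau L}}(g)\ge\E|a|^2-2\,\E\langle a,e^{-\tau L}a\rangle .
\]
Now apply Lemma~\ref{lemma: hks}.
\end{proof}

We will apply the proposition along the resampling semigroup, where Lemma~\ref{lemma: basic}(c) provides a pointwise bound on the gradient. Decomposing the variance in this way is a familiar step in proofs of influence inequalities, see e.g.~\cite{bouyrie,eg}. For $g\colon\Omega\to[0,1]$ and $m>0$, define
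\begin{equation}\label{eq: A}
a_s(x)=|\partial_xT_sg|,\qquad A=\int_0^{1/m}\E|a_s|^2\,ds .
\end{equation}

\begin{lemma}\label{lemma: A}
With this notation, $A\le1$ and
\begin{enumerate}
\item[(a)] $\Var g\le w_m(g)+3A$,
\item[(b)] $\displaystyle A\le\frac\tau m\,\cE(g)+2\int_0^{1/m}\E\bigl|e^{-\tau L/2}a_s\bigr|^2\,ds$ for every $\tau>0$,
\item[(c)] $\displaystyle\int_0^{1/m}\E\bigl[\,|a_s|\,a_s(x)\bigr]\,ds\le\frac{I_x(g)}{\sqrt{8m}}$ for every $x\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\E|a_s|^2=\sum_S|S|e^{-2s|S|}\hat g(S)^2$, we have $2A=\sum_S(1-e^{-2|S|/m})\hat g(S)^2$. This gives $A\le1$, and also (a), because $1-e^{-2}>2/3$. Part (b) follows by applying Proposition~\ref{proposition: key} to $T_sg$ and using Lemma~\ref{lemma: basic}(b). Finally, by Lemma~\ref{lemma: basic}(b) and (c), the integrand in (c) is at most $\frac12I_x(g)(8s)^{-1/2}$.
\end{proof}

\section{A proof of Theorem~\ref{theorem: eigenvalues}}\label{section: eigenvalues}

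The idea is that a vector which survives the heat flow must have a large projection onto the slow eigenvectors of $L$. If there are few of these, then such a projection is visible in the influences.

\begin{proof}[Proof of Theorem~\ref{theorem: eigenvalues}]
We may assume that $\lambda\coloneqq\lambda_{j+1}>0$. Let $\Pi$ be the orthogonal projection onto the span of the first $j$ eigenvectors of $L$, and let $g\colon\Omega\to[0,1]$. With $\tau=2/\lambda$ we have
\[
\bigl|e^{-\tau L/2}a_s\bigr|^2\le e^{-2}|a_s|^2+|\Pi a_s|^2 .
\]
If $(e_x)$ is the standard basis of $\R^V$, then $|\Pi a_s|^2\le|a_s|\sum_xa_s(x)|\Pi e_x|$ and $\sum_x|\Pi e_x|^2=j$. Hence, by Lemma~\ref{lemma: A}(c) and the Cauchy--Schwarz inequality,
\[
\int_0^{1/m}\E|\Pi a_s|^2\,ds\le\sum_x\frac{I_x(g)\,|\Pi e_x|}{\sqrt{8m}}\le\sqrt{\frac{jH(g)}{8m}} .
\]
Lemma~\ref{lemma: A}(b) now gives
\[
(1-2e^{-2})A\le\frac{2}{\lambda m}\,\cE(g)+\sqrt{\frac{jH(g)}{2m}},
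\]
and since $1-2e^{-2}>1/\sqrt2$, it follows from Lemma~\ref{lemma: A}(a) that
\[
\Var g\le\frac{9}{\lambda m}\,\cE(g)+w_m(g)+3\sqrt{\frac{jH(g)}{m}} .
\]
Apply this to $g=P_{t/2}f$, and set $B=w_m(f)+3\sqrt{jH(f)/m}$. By~\eqref{eq: derivative} and Lemma~\ref{lemma: basic}(a),
\[
\rho_f'(t)\le-\frac{\lambda m}{9}\bigl(\rho_f(t)-B\bigr).
\]
As $\rho_f(0)\le1$, this implies~\eqref{eq: eigenvalues}. To obtain~\eqref{eq: eigenvalues 2}, take $m=\kappa\ell(W)$ and use~\eqref{eq: kk}.
\end{proof}

\section{A proof of Theorem~\ref{theorem: main}}\label{section: main}

We start with the first part. Given a function which has not decorrelated, we need to exhibit a good random vector $U$. It will be the smoothed gradient of the function, evaluated at a configuration which is biased towards large gradients.

\begin{proof}[Proof of Theorem~\ref{theorem: main}(i)]
Let $g=P_{1/2}f$ and $m=\kappa\ell$, and define $a_s$ and $A$ by~\eqref{eq: A}. By Lemma~\ref{lemma: A}(a), Lemma~\ref{lemma: basic}(a) and~\eqref{eq: kk},
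\begin{equation}\label{eq: reduction}
\Cov\bigl(f(X_0),f(X_1)\bigr)=\Var g\le CW^c+3A ,
\end{equation}
so we may assume that $A>0$. We have $H(g)\le W$, and $\cE(g)\le1/10$ by~\eqref{eq: derivative}. Set
\[
\tau=5Am,\qquad v_s=e^{-\tau L/2}a_s,\qquad Z=\int_0^{1/m}\E|v_s|^2\,ds .
\]
Then Lemma~\ref{lemma: A}(b) shows that $Z\ge A/4$. Pick $(s,\omega)\in(0,1/m)\times\Omega$ with density $|v_s(\omega)|^2/Z$ with respect to the product of Lebesgue measure and the uniform distribution, and let
\[
U=\sqrt\ell\,\frac{v_s(\omega)}{|v_s(\omega)|}.
\]
This vector is nonnegative and satisfies $|U|^2=\ell$. We estimate the three terms in the definition of $\Gamma_G(W)$.

First, as $\theta e^{-\tau\theta}\le1/\tau$ for $\theta\ge0$, we have $D(v_s)\le|a_s|^2/\tau$, and hence
\[
\bE\,D(U)=\frac\ell Z\int_0^{1/m}\E\,D(v_s)\,ds\le\frac{\ell A}{Z\tau}\le\frac1{\kappa A}.
\]
Second, $e^{-\tau L/2}$ is a stochastic matrix and $|a_s|_\infty\le1/2$, so
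\[
\bE\,|U|_\infty^2=\frac\ell Z\int_0^{1/m}\E|v_s|_\infty^2\,ds\le\frac{\ell}{4mZ}\le\frac1{\kappa A}.
\]
Third, since $|v_s|\le|a_s|$, Lemma~\ref{lemma: A}(c) gives the coordinatewise bound
\[
\bE\,U=\frac{\sqrt\ell}{Z}\int_0^{1/m}\E\bigl[\,|v_s|\,v_s\bigr]\,ds\le\frac{1}{Z\sqrt{8\kappa}}\;e^{-\tau L/2}I(g),
\]
and thus $|\bE\,U|^2\le2W/(\kappa A^2)$. As $A\le1$, we conclude that $\Gamma_G(W)\le4/(\kappa A^2)$. Together with~\eqref{eq: reduction}, this proves~\eqref{eq: main}.
\end{proof}

For the second part we go in the opposite direction and build a function from $U$. It will be the indicator of a union of about $\ell/W$ random halfspaces, each of measure about
\[
p\coloneqq W/\ell .
\]
Random unions of subcubes and of halfspaces were used by Talagrand~\cite{talagrand} and Kane~\cite{kane} to produce functions with a large boundary. Here we have no control over the law of the normal vectors beyond the three terms in $\Gamma_G$, and the lemmas below show that this is enough. We assume from now on that $W$ is smaller than a suitable universal constant. In particular, $\ell\le\log(1/p)\le2\ell$.

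\begin{lemma}\label{lemma: sums}
Let $u_1,\dots,u_r\in[0,1]^V$ and $\bar u=u_1+\dots+u_r$. Then
\[
|\bar u|^2\ge\sum_i|u_i|^2,\qquad D(\bar u)\le r\sum_iD(u_i),\qquad|\bar u|_\infty^2\le1+2\sum_{i\ne k}\langle u_i,u_k\rangle .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from nonnegativity and the Cauchy--Schwarz inequality. For the third, fix $x$ and choose $k_0$ so that $u_{k_0}(x)$ is maximal. Then $u_i(x)^2\le u_i(x)u_{k_0}(x)$ for all $i$, so $\sum_iu_i(x)^2\le1+\sum_{i\ne k}u_i(x)u_k(x)$. Now expand $\bar u(x)^2$.
\end{proof}

The next lemma is an instance of the classical method of exponential tilting.

\begin{lemma}\label{lemma: tail}
For each $u\in[0,1]^V$ with $|u|^2=10\ell$ there is a number $h(u)$, depending continuously on $u$, such that $Y_u(\omega)\coloneqq\langle u,\omega\rangle-h(u)$ satisfies
\[
P(Y_u\ge0)\ge cp\qquad\text{and}\qquad P(Y_u\ge-y)\le Cp\,e^y\quad\text{for all }y\ge0 .
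\]
\end{lemma}

\begin{proof}
Let $\sigma=|u|$ and $\Psi(\theta)=\sum_x\log\cosh(\theta u(x))$. For $0\le\theta\le1$ we have $\frac25\sigma^2\le\Psi''(\theta)\le\sigma^2$. Hence $J(\theta)\coloneqq\theta\Psi'(\theta)-\Psi(\theta)$ is strictly increasing and satisfies $2\theta^2\ell\le J(\theta)\le5\theta^2\ell$. The number
\[
\log\frac1{p\sigma}=\ell-1+\tfrac12\log\frac{\ell}{10}
\]
lies in $[\ell/2,2\ell]$, so there is a unique $\theta\in[10^{-1/2},1]$ with $e^{-J(\theta)}=p\sigma$. Set $h(u)=\Psi'(\theta)$.

Let $P_\theta$ be the product measure on $\Omega$ with density $e^{\theta\langle u,\omega\rangle-\Psi(\theta)}$, and let $\E_\theta$ be the corresponding expectation. Under $P_\theta$, the variable $Y_u$ is a sum of independent centered variables bounded by $2$, with total variance $\Psi''(\theta)$. By the Berry--Esseen theorem, its distribution function is within $C/\sigma$ of that of a centered normal variable with the same variance. Consequently, $P_\theta(Y_u\in[z,z+1])\le C/\sigma$ for all $z$, and there is a universal $b$ such that $P_\theta(0\le Y_u\le b)\ge1/\sigma$ once $\sigma\geq b$. Both claims now follow from the identity
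\[
P(Y_u\ge-y)=p\sigma\,\E_\theta\bigl[e^{-\theta Y_u}\1_{\{Y_u\ge-y\}}\bigr],
\]
the second by splitting $[-y,\infty)$ into unit intervals.
\end{proof}

\begin{lemma}\label{lemma: pairs}
If $u,u'\in[0,1]^V$ and $|u|^2=|u'|^2=10\ell$, then
\[
P(Y_u\ge-1,\;Y_{u'}\ge-1)\le Cp^2\Bigl(1+\frac{\langle u,u'\rangle}{W}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $q=\langle u,u'\rangle$, $\varphi=\min\{1,e^{2Y_u}\}$ and $\varphi'=\min\{1,e^{2Y_{u'}}\}$. It suffices to bound $\E[\varphi\varphi']$. By Lemma~\ref{lemma: tail},
\[
\E\varphi=\int_0^\infty2e^{-2y}P(Y_u\ge-y)\,dy\le Cp .
\]
Moreover, $0\le\partial_x\varphi\le\frac12(e^{4u(x)}-1)\varphi\le Cu(x)\varphi$. The same holds for $\varphi'$, and so the function $F(s)=\E[\varphi\,T_s\varphi']$ satisfies
\[
-\frac{d}{ds}F(s)=e^{-s}\sum_x\E\bigl[\partial_x\varphi\;T_s\partial_x\varphi'\bigr]\le C_1q\,e^{-s}F(s)
\]
for a universal $C_1$. Integrating over $s\in(0,\infty)$, we get $\E[\varphi\varphi']\le e^{C_1q}\,\E\varphi\,\E\varphi'$. Since also $\E[\varphi\varphi']\le\E\varphi$,
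\[
\E[\varphi\varphi']\le Cp^2\min\{e^{C_1q},1/p\}\le Cp^2\Bigl(1+\frac{C_1q}{p\log(1/p)}\Bigr),
\]
where the last step uses the convexity of the exponential function on $[0,\log(1/p)]$. Finally, $p\log(1/p)\ge p\ell=W$.
\end{proof}

\begin{proposition}\label{proposition: construction}
For every $K\ge1$ there is $\delta>0$ with the following property. If $W\le\delta$ and $\Gamma_G(W)<K$, then there is a monotone Boolean function $f$ such that
\[
H(f)\le W,\qquad\Var f\ge\delta,\qquad P\bigl(f(X_0)\ne f(X_t)\bigr)\le t^{1/4}\quad\text{for all }t>0 .
\]
\end{proposition}

\begin{proof}
Below, $C_K$ denotes constants which depend only on $K$.

\smallskip
\emph{Step 1: the law of the normal vectors.} We claim that there is a random vector $u\in[0,1]^V$ with
\begin{equation}\label{eq: normals}
|u|^2=10\ell,\qquad D(u)\le C_K,\qquad|\bE\,u|^2\le C_KW .
\end{equation}
Let $U$ witness that $\Gamma_G(W)<K$. Condition on the event $\{D(U)+|U|_\infty^2\le2K\}$, which has probability at least $1/2$, and divide by $\sqrt{2K}$. As $U$ is nonnegative, the conditioning at most doubles each coordinate of the mean. We get a random vector $u_1\in[0,1]^V$ with $|u_1|^2=\ell/(2K)$, $D(u_1)\le1$ and $|\bE\,u_1|^2\le2W$.

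Let $\bar u$ be the sum of $r=\lceil80K\rceil$ independent copies $u_1,\dots,u_r$. The sum $\sum_{i\ne k}\langle u_i,u_k\rangle$ has mean at most $2r^2W$. If $W\le1/(4r^2)$, it is therefore at most $1$ with probability at least $1/2$, and we condition on this event. By Lemma~\ref{lemma: sums}, we then have $|\bar u|^2\ge40\ell$, $D(\bar u)\le r^2$ and $|\bar u|_\infty\le2$. Thus $u=\sqrt{10\ell}\,\bar u/|\bar u|\le\bar u/2$ satisfies~\eqref{eq: normals}.

\smallskip
\emph{Step 2: the function and its mean.} Let $\varepsilon\in(0,1)$ be a constant, to be chosen in terms of $K$. Assume that $W\le\varepsilon$, and set $M=\lfloor\varepsilon/p\rfloor$, so that $\varepsilon/2\le Mp\le\varepsilon$. Let $u^{(1)},\dots,u^{(M)}$ be copies of $u$ and let $\xi_1,\dots,\xi_M$ be uniform on $[0,1]$, all independent. Define the monotone functions
\[
f_i=\1_{\{Y_{u^{(i)}}\ge-\xi_i\}},\qquad f=\max_{1\le i\le M}f_i .
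\]
By Lemma~\ref{lemma: tail}, we always have $cp\le\E f_i\le Cp$. Hence
\begin{equation}\label{eq: mean}
c\varepsilon-R_1\le\E f\le C\varepsilon,\qquad\text{where }R_1=\sum_{i<k}\E[f_if_k].
\end{equation}
For $i\neq k$ we have $\bE\langle u^{(i)},u^{(k)}\rangle=|\bE\,u|^2\le C_KW$, so Lemma~\ref{lemma: pairs} gives
\begin{equation}\label{eq: R1}
\bE\,R_1\le C_K\varepsilon^2 .
\end{equation}

\smallskip
\emph{Step 3: influences.} Condition on $u^{(1)}=u$, and let $g=\min\{1,(1+Y_u)_+\}$. For any two configurations $\omega$ and $\omega'$, the probability over $\xi_1$ that $f_1(\omega)\ne f_1(\omega')$ equals $|g(\omega)-g(\omega')|$. Moreover, if $|Y_u(\omega)-Y_u(\omega')|\le2$, then
\begin{equation}\label{eq: lipschitz}
|g(\omega)-g(\omega')|\le|Y_u(\omega)-Y_u(\omega')|\,\1_{\{Y_u(\omega)\ge-3\}} .
\end{equation}
Flipping the bit at $x$ changes $Y_u$ by $2u(x)$. Using Lemma~\ref{lemma: tail} and averaging over $u$, we get $\bE\,I_x(f_1)\le Cp\,\bE\,u(x)$. On the other hand, $H(f_1)\le Cp^2\ell$ always holds, by~\eqref{eq: level one}. As $I_x(f)\le\sum_iI_x(f_i)$, and the terms of this sum are independent,
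\begin{equation}\label{eq: H}
\bE\,H(f)\le M^2\,|\bE\,I(f_1)|^2+M\,\bE\,H(f_1)\le C_K\varepsilon^2W+C\varepsilon p\ell\le C_K\varepsilon W .
\end{equation}

\smallskip
\emph{Step 4: stability.} Exchanging the bits at $x$ and $y$ changes $Y_u$ by at most $2|u(x)-u(y)|\le2$. By~\eqref{eq: lipschitz} and Lemma~\ref{lemma: tail}, it follows that $\cE(g)\le Cp\,D(u)\le C_Kp$. Since $P(g\ne0)\le Cp$, the Cauchy--Schwarz inequality and~\eqref{eq: increments} give
\[
\E|g(X_0)-g(X_t)|\le\sqrt{2P(g\ne0)}\,\sqrt{2t\,\cE(g)}\le C_K\,p\sqrt t .
\]
Summing over the $M$ halfspaces, we get $\bE\,P(f(X_0)\ne f(X_t))\le C_K\varepsilon\sqrt t$. Therefore
\begin{equation}\label{eq: R2}
\bE\,R_2\le C_K\varepsilon,\qquad\text{where }R_2=\sum_{k\ge0}2^{k/4}\,P\bigl(f(X_0)\ne f(X_{2^{-k}})\bigr).
\end{equation}
As the left hand side of~\eqref{eq: increments} is nondecreasing in $t$, we have $P(f(X_0)\ne f(X_t))\le2R_2\,t^{1/4}$ for $0<t\le1$.

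\smallskip
By Markov's inequality, there is a realization of $f$ for which $R_1$, $H(f)$ and $R_2$ are all at most four times the bounds in~\eqref{eq: R1}, \eqref{eq: H} and~\eqref{eq: R2}. If $\varepsilon$ is small enough in terms of $K$, this realization has $H(f)\le W$ and $R_2\le1/2$, and by~\eqref{eq: mean} also $c\varepsilon/2\le\E f\le1/2$. The proposition follows for all sufficiently small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}(ii)]
Apply Proposition~\ref{proposition: construction} with $K=1+\sup_n\Gamma_{G_n}(W_n)$ for all large $n$, and let $f_n=0$ for the remaining $n$.

For the last assertion of the theorem, suppose that $\Gamma_{G_n}(W_n)\not\to\infty$. We apply (ii) along a subsequence on which this quantity is bounded, and set $f_n=0$ elsewhere. As noted in Section~\ref{section: spectral}, the resulting sequence is not XS.
\end{proof}

\section{Small eigenvalues and transitive graphs}

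We first show that many small eigenvalues give rise to a good random vector $U$. Eigenvectors change sign and can be spread over the whole graph, so they need to be localized. We do this by restricting the spectral embedding to a cone, an idea taken from the higher order Cheeger inequalities of Lee, Oveis Gharan and Trevisan~\cite{lot}.

\begin{lemma}\label{lemma: localization}
For every sufficiently large integer $j$ there is $\eta_j>0$ such that $\Gamma_G(j^{-1/2})\le2$ whenever $\lambda_j(G)\le\eta_j$.
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_j$ be orthonormal eigenvectors of $L$ corresponding to $\lambda_1,\dots,\lambda_j$, and let $\Phi_x=(\psi_1(x),\dots,\psi_j(x))\in\R^j$. For every unit vector $z\in\R^j$,
\[
\sum_x\langle z,\Phi_x\rangle^2=1,\qquad\sum_x|\Phi_x|^2=j,\qquad\sum_{\{x,y\}}\alpha_{xy}|\Phi_x-\Phi_y|^2\le j\lambda_j .
\]
Define $v_z(x)=(\langle z,\Phi_x\rangle-\cos(\pi/8)|\Phi_x|)_+$. This is a $2$-Lipschitz function of $\Phi_x$, so $D(v_z)\le4j\lambda_j$. If $dz$ is the uniform distribution on the sphere, then $\int v_z(x)^2\,dz=\beta_j|\Phi_x|^2$ for some $\beta_j>0$ which depends only on $j$. Pick $z$ with density $|v_z|^2/(j\beta_j)$ and set $u=v_z/|v_z|$. Then $\bE\,D(u)\le4\lambda_j/\beta_j$.

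Fix a unit vector $z'$, and let $B$ be the set of $x$ for which $\Phi_x$ is nonzero and makes an angle less than $3\pi/8$ with $z'$. If $\langle v_z,v_{z'}\rangle>0$, then the angle between $z$ and $z'$ is less than $\pi/4$, and hence $v_z$ is supported in $B$. The probability that this happens is at most
\[
\frac1{j\beta_j}\sum_{x\in B}\int v_z(x)^2\,dz=\frac1j\sum_{x\in B}|\Phi_x|^2\le\frac1{j\cos^2(3\pi/8)}\le\frac7j .
\]
So if $u'$ is an independent copy of $u$, then $|\bE\,u|^2=\bE\langle u,u'\rangle\le7/j$.

Now let $W=j^{-1/2}$, let $\bar u$ be the sum of $r=\lceil\ell\rceil$ independent copies of $u$, and set $U=\sqrt\ell\,\bar u/|\bar u|$. By Lemma~\ref{lemma: sums}, we have $\sqrt\ell/|\bar u|\le1$ and
\[
\Gamma_G(W)\le\frac{4r^2\lambda_j}{\beta_j}+\Bigl(1+\frac{14r^2}{j}\Bigr)+\frac{7r^2}{\sqrt j}.
\]
Since $r=O(\log j)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: equivalence}]
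By~\eqref{eq: eigenvalues 2}, (c) implies (a). A noise sensitive sequence of monotone functions has $H(f_n)=4w_1(f_n)\to0$, so (a) implies (b).

Suppose that (c) fails. Then there is an increasing sequence $(n_j)$ with $\lambda_j(G_{n_j})\le\eta_j$ for all large $j$. By Lemma~\ref{lemma: localization} and Theorem~\ref{theorem: main}(ii), there is a nondegenerate XStable sequence of monotone functions $(f_{n_j})$ with $H(f_{n_j})\le j^{-1/2}$. Set $f_n=0$ for all other $n$. Then $(f_n)_{n\geq1}$ is noise sensitive by~\eqref{eq: kk}, but it is not XS. Hence (b) fails.
\end{proof}

We now turn to \emph{vertex-transitive} weighted graphs, meaning that the permutations of $V$ which preserve the rates act transitively. For $k\ge1$, let
\[
\Lambda_G(k)=\min\bigl\{D(u):|u|=1,\ |\supp u|\le k\bigr\}
\]
be the smallest Dirichlet eigenvalue of a set with at most $k$ vertices. This is a version of the spectral profile of~\cite{gmt}.

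\begin{corollary}\label{corollary: transitive}
Let $G_n$ be vertex-transitive with $N_n$ vertices, let $W_n\to0$ and $\ell_n=\log(e/W_n)$, and assume that $\ell_n^2=O(N_nW_n)$. Then the condition $H(f_n)\le W_n$ implies exclusion sensitivity with respect to $(G_n)_{n\geq1}$ if and only if
\[
\ell_n\,\Lambda_{G_n}\Bigl(\frac{KN_nW_n}{\ell_n}\Bigr)\to\infty\qquad\text{for every }K\ge1 .
\]
\end{corollary}

\begin{proof}
We drop the index $n$. By Theorem~\ref{theorem: main}, it is enough to show that along any subsequence, $\Gamma_G(W)$ is bounded if and only if $\ell\Lambda_G(KNW/\ell)$ is bounded for some $K$. Both directions use standard truncations, as in~\cite{bcls}.

Suppose that $\Gamma_G(W)<K$, as witnessed by $U$. Then $\bE|U|_1\le\sqrt N\,|\bE\,U|\le\sqrt{KNW}$, so some realization $u$ has $D(u)\le3K$ and $|u|_1\le3\sqrt{KNW}$. Let $\eta=\ell/(4|u|_1)$ and $v=(u-\eta)_+$. Then $|v|^2\ge|u|^2-2\eta|u|_1=\ell/2$ and $|\supp v|\le|u|_1/\eta\le36KNW/\ell$. Hence $\ell\Lambda_G(36KNW/\ell)\le6K$.

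Conversely, suppose that $|u|=1$, $D(u)\le K/\ell$ and $|\supp u|\le KNW/\ell$. We may assume that $u\ge0$. For $i\in\mathbb Z$, let $u_i=\min\{(u-2^i)_+,2^i\}$. Then
\[
\sum_iD(u_i)\le D(u),\qquad\sum_i4^i|\supp u_i|\le\tfrac43,\qquad\sum_i|u_i|^2\ge\tfrac1{16}.
\]
Hence for some $i$, the vector $v=2^{-i}u_i\in[0,1]^V$ is nonzero and satisfies
\[
\frac\ell K\,D(v)+k\le40|v|^2,\qquad\text{where }k=|\supp v|\le\frac{KNW}\ell .
\]
Let $\bar u$ be the sum of the images of $v$ under $r=\lceil\ell/|v|^2\rceil$ independent uniform automorphisms, and let $U=\sqrt\ell\,\bar u/|\bar u|$. By Lemma~\ref{lemma: sums}, $\ell/|\bar u|^2\le\gamma\coloneqq\ell/(r|v|^2)\le1$. The mean of each summand is the constant vector $|v|_1/N$, so the cross terms in $\bE\,D(\bar u)$ vanish and $\bE\,D(U)\le\gamma rD(v)\le40K$. Moreover, as $|v|_1^2\le k|v|^2$,
\[
|\bE\,U|^2\le\gamma|\bE\,\bar u|^2=\frac{\gamma r^2|v|_1^2}{N}\le\frac{\ell rk}{N}\le\frac{\ell(k+40\ell)}{N}=O(W).
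\]
Finally, $\bE|U|_\infty^2\le1+2\gamma|\bE\,\bar u|^2$ by Lemma~\ref{lemma: sums}. Thus $\Gamma_G(W)$ is bounded.
\end{proof}

\begin{example}
Keep the assumptions of Corollary~\ref{corollary: transitive}, and give every edge the rate $\alpha$.

On a discrete torus of fixed dimension $d$, the Faber--Krahn inequality gives $\Lambda_G(k)\asymp\alpha k^{-2/d}$ for $1\le k\le N/2$. The criterion becomes $\alpha\gg\ell^{-1}(NW/\ell)^{2/d}$. For constant $\alpha$ it never holds if $d\le2$, while for $d\ge3$ it holds exactly when $W=o\bigl((\log N)^{1+d/2}/N\bigr)$.

On the hypercube, subcubes and the logarithmic Sobolev inequality give $\Lambda_G(k)\asymp\alpha\log(N/k)$ for $1\le k\le N/2$. The criterion becomes $\alpha\ell^2\to\infty$. For $\alpha=1/\log_2N$, this is the condition stated in the introduction.
\end{example}

\begin{remark}
Theorem~\ref{theorem: eigenvalues} gives information about individual functions far beyond these thresholds. Consider the torus with $d\ge3$ and constant rates. Suppose that all influences of $f$ are equal, that their sum $I$ tends to infinity, that $H(f)=I^2/N$ is bounded, and that $w_m(f)\to0$ for $m=I^{9/10}$. With $j=\lceil NI^{-6/5}\rceil$ we have $jH(f)/m\to0$, while $\lambda_{j+1}m\asymp(j/N)^{2/d}m\ge I^{1/10}$. By~\eqref{eq: eigenvalues}, such a sequence is XS for nearest neighbor exclusion, however its variables are assigned to the vertices.
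\end{remark}

\begin{thebibliography}{99}

\bibitem{ak}
Gil Alon and Gady Kozma.
\newblock Comparing with octopi.
\newblock {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 56, 2020.

\bibitem{bcls}
Dominique Bakry, Thierry Coulhon, Michel Ledoux, and Laurent Saloff-Coste.
\newblock Sobolev inequalities in disguise.
\newblock {\em Indiana University Mathematics Journal}, 44, 1995.

\bibitem{bl}
Michael Ben-Or and Nathan Linial.
\newblock Collective coin flipping.
\newblock In {\em Randomness and Computation}, 1990.

\bibitem{bks}
Itai Benjamini, Gil Kalai, and Oded Schramm.
\newblock Noise sensitivity of {B}oolean functions and applications to percolation.
\newblock {\em Publications Math\'ematiques de l'IH\'ES}, 90:5--43, 1999.

\bibitem{bouyrie}
Rapha\"el Bouyrie.
\newblock On quantitative noise stability and influences for discrete and continuous models.
\newblock arXiv:1401.7337.

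\bibitem{bgs}
Erik Broman, Christophe Garban, and Jeffrey Steif.
\newblock Exclusion sensitivity of {B}oolean functions.
\newblock {\em Probability Theory and Related Fields}, 155:621--663, 2013.

\bibitem{clr}
Pietro Caputo, Thomas~M. Liggett, and Thomas Richthammer.
\newblock Proof of {A}ldous' spectral gap conjecture.
\newblock {\em Journal of the American Mathematical Society}, 23:831--851, 2010.

\bibitem{eg}
Ronen Eldan and Renan Gross.
\newblock Concentration on the {B}oolean hypercube via pathwise stochastic analysis.
\newblock {\em Inventiones Mathematicae}, 230, 2022.

\bibitem{mono}
Malin Pal\"o Forsstr\"om.
\newblock Monotonicity properties of exclusion sensitivity.
\newblock arXiv:1503.05735.

\bibitem{schreier}
Malin Pal\"o Forsstr\"om.
\newblock A noise sensitivity theorem for {S}chreier graphs.
\newblock arXiv:1501.01828.

\bibitem{gv}
Christophe Garban and Hugo Vanneuville.
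\newblock Exceptional times for percolation under exclusion dynamics.
\newblock arXiv:1605.04766.

\bibitem{gmt}
Sharad Goel, Ravi Montenegro, and Prasad Tetali.
\newblock Mixing time bounds via the spectral profile.
\newblock {\em Electronic Journal of Probability}, 11, 2006.

\bibitem{hks}
Jonathan Hermon, Gady Kozma, and Justin Salez.
\newblock Universality of cutoff for the exclusion process.
\newblock arXiv:2609.31187.

\bibitem{kkl}
Jeff Kahn, Gil Kalai, and Nathan Linial.
\newblock The influence of variables on {B}oolean functions.
\newblock In {\em 29th Annual Symposium on Foundations of Computer Science}, 1988.

\bibitem{kane}
Daniel Kane.
\newblock The average sensitivity of an intersection of half spaces.
\newblock In {\em 46th Annual ACM Symposium on Theory of Computing}, 2014.

\bibitem{kk}
Nathan Keller and Guy Kindler.
\newblock Quantitative relation between noise sensitivity and influences.
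\newblock {\em Combinatorica}, 33, 2013. arXiv:1003.1839.

\bibitem{lot}
James~R. Lee, Shayan Oveis~Gharan, and Luca Trevisan.
\newblock Multiway spectral partitioning and higher-order {C}heeger inequalities.
\newblock {\em Journal of the ACM}, 61, 2014.

\bibitem{odonnell}
Ryan O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

\bibitem{talagrand}
Michel Talagrand.
\newblock How much are increasing sets positively correlated?
\newblock {\em Combinatorica}, 16:243--258, 1996.

\end{thebibliography}

\end{document}
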